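# The invariant bilinear form and the diagonal of $\mathrm{Bun}_G$ via horocycle sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a split reductive group over a function field. J. Wang proved that the invariant bilinear form $\mathcal B$ built from the local asymptotics maps has, on unramified automorphic forms, the Frobenius trace of $\Delta_*\overline{\mathbb Q}_\ell$ as its kernel. Here $\Delta$ is the diagonal of $\mathrm{Bun}_G$. We give a short proof. The trace function of the $*$-extension of the constant sheaf to the Drinfeld–Lafforgue–Vinberg degeneration sums to zero over the fibers of a contraction. This gives a triangular system of horocycle equations, and the asymptotics of the unit of the spherical Hecke algebra solve the same system.

## 1. Introduction

### 1.1. The goal of this paper

In [W], J. Wang introduced an invariant bilinear form $\mathcal B$ on compactly supported automorphic forms, extending the construction of [DW] for $\mathrm{SL}(2)$. His Theorem 1.2.4 relates $\mathcal B$ to the kernel of miraculous duality [Ga1]. We reprove that theorem by a shorter route, for every $G$ and in every characteristic.

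Fix a smooth, projective, geometrically connected curve $X$ over $k=\mathbb F_q$. Its function field is $F$, with completions $F_v\supset\mathfrak o_v$ and adeles $\mathbb A\supset\mathbb O=\prod_v\mathfrak o_v$. Fix a connected split reductive $k$-group $G$, and put $K_v=G(\mathfrak o_v)$ and $K=G(\mathbb O)$. Functions take values in $\overline{\mathbb Q}_\ell$, where $\ell\nmid q$. Every Haar measure gives mass $1$ to the integral points.

**1.1.1. Asymptotics.** For a standard parabolic $P=MU$ with opposite $P^-=MU^-$, put $\mathbb X_P=(G\times G)/(P\times_MP^-)$. We denote its base point by $e_P$ and write the action as $x\mapsto g_1xg_2^{-1}$. Bezrukavnikov and Kazhdan constructed a map
$$\mathrm{Asymp}_{P,v}:C_c^\infty(G(F_v))\to C^\infty(\mathbb X_P(F_v))$$
with the following properties.

- **(A1)** It is $G(F_v)\times G(F_v)$-equivariant.
- **(A2)** For each compact open subgroup $J$ there is a constant $c$ such that $\mathrm{Asymp}_{P,v}(f)(ze_P)=f(z)$ for all $J$-bi-invariant $f$ and all $z$ in the maximal central torus of $M(F_v)$ with $|\alpha(z)|_v>c$ for every root $\alpha$ of $U$.
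- **(A3)** Every regular function on $\mathbb X_P$ is bounded on the support of $\mathrm{Asymp}_{P,v}(f)$.

The first two are part of the defining characterization of the map ([BK, §5]; see also [SV, §5]). The third is [BK, Proposition 7.1], and is already used in defining $\mathcal B$. We need nothing else about asymptotics.

**1.1.2. The form $\mathcal B$.** Let $\mathrm{Asymp}_P=\bigotimes_v\mathrm{Asymp}_{P,v}$ (see §3.2.2 for the unramified factors). Let $\mathcal A_c^K$ be the space of compactly supported functions on $K\backslash G(\mathbb A)/G(F)$. For $f_1,f_2\in\mathcal A_c^K$, choose $\tilde f_i\in C_c^\infty(G(\mathbb A))$ with direct image $f_i$. Then, by definition,
$$\mathcal B(f_1,f_2)=\sum_P(-1)^{\dim Z(M)}\sum_{x\in\mathbb X_P(F)}\mathrm{Asymp}_P(\tilde f_1^\vee*\tilde f_2)(x),\tag{1.1}$$
where $\tilde f_1^\vee(g)=\tilde f_1(g^{-1})$ and $P$ runs over the standard parabolics.

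**1.1.3. The function $b$.** An element $g\in G(\mathbb A)$ determines a $G$-bundle $\mathcal F_g$ on $X$. Let $\Delta$ be the diagonal of $\mathrm{Bun}_G$. Write $b(g_1,g_2)$ for the trace of geometric Frobenius on the stalk of $\Delta_*\overline{\mathbb Q}_\ell$ at $(\mathcal F_{g_1},\mathcal F_{g_2})$.

**Theorem 1.1.4** (Wang). *Put $a_P=\mathrm{Asymp}_P(1_K)$. Then*
$$b(g_1,g_2)=\sum_P(-1)^{\dim Z(M)}\sum_{x\in\mathbb X_P(F)}a_P(g_1xg_2^{-1}).\tag{1.2}$$
*Consequently, for all $f_1,f_2\in\mathcal A_c^K$,*
$$\mathcal B(f_1,f_2)=\int_{(G\times G)(\mathbb A)/(G\times G)(F)}b(g_1,g_2)f_1(g_1)f_2(g_2)\,dg_1\,dg_2.\tag{1.3}$$

### 1.2. Relation to earlier work

**1.2.1. The original proof.** For $\mathrm{SL}(2)$ the theorem was deduced in [DW] from a formula of Schieder [Sc1]. For general $G$, the only earlier proof we know is that of [W]. Following a suggestion of Drinfeld, it compactifies $\Delta$, and then determines the $*$-extension of the constant sheaf along the boundary in three steps.

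1. The defect stratification and local models of [Sc2] express its restrictions to strata as direct images from open Zastava spaces.
2. The traces of these direct images are computed. One method combines the intersection cohomology of Drinfeld's compactifications [BFGM], geometric Satake and the Gindikin–Karpelevich formula. A second uses Koszul duality of factorization algebras [Ga2].
3. The answer is matched with asymptotics through the inverse intertwining operator. This requires extending [BK, Theorem 7.6] from Borel subgroups to all parabolics.

**1.2.2. The present proof.** We keep the compactification and dispense with all three steps. A deformation argument shows that the trace of the $*$-extension defines functions $\phi_P$ on $\mathbb X_P(\mathbb A)$, with $\phi_G=1_K$. A homotopy along the affine line then gives, for $P\ne G$ and $m\in M(\mathbb A)$,
$$\sum_{Q\supset P}(q-1)^{r_Q-r_P}\int_{U(\mathbb A)}\phi_Q(me_Qu)\,du=0,\tag{1.4}$$
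where $r_P$ is the semisimple rank of $M$. These equations determine the $\phi_P$. By the binomial theorem, the functions $(1-q)^{r_G-r_P}a_P$ solve them.

The method yields traces only, whereas [Sc2, W] also describe the complexes on the strata. The operator $L$ of [W, §6] plays no part in Theorem 1.1.4 and is not discussed here.

**1.2.3. Borrowed ideas.** The toric base change in §2.1 is taken from [W, §C.8]. The compatibility of asymptotics with horocycle integrals is due to [BK, Theorem 7.6] and [SV, Proposition 5.4.6]; we prove the version we need. For nearby cycles, such compatibilities were established by Sakellaridis–Wang [SW] on Zastava models, by Chen [Ch] on the affine Grassmannian, and by Gonin–Ionov–Tolmachov [GIT] for character sheaves. These are the closest precedents for our method.

Lemma 4.3.1 is modeled on the comparison of global moduli spaces with arc spaces in [BNS]. Lemma 5.2.1 is a case of the contraction principle used in [BFGM, Sc2]. Our contribution is to read it as the recursion (1.4), which makes it unnecessary to compute any boundary stalk.

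### 1.3. Structure of the paper

Section 2 treats the Vinberg monoid, and Section 3 the horocycle integrals of $a_P$. In Section 4 we define $\phi_P$ and reduce Theorem 1.1.4 to a formula for it. That formula is proved in Section 5.

### 1.4. Conventions

Standard parabolics are taken with respect to a fixed Borel subgroup and a split maximal torus $T$ in it. We put $r=r_G$, and write $Q=M_QU_Q$ for a second standard parabolic. Affine space is denoted by $\mathbf A^n$.

The projection $\mathbb X_P\to G/P\times G/P^-$ has fiber $Me_P$ over the base point. Hence $\mathbb X_P(R)=G(R)e_PG(R)$ for every local $k$-algebra $R$. The Iwasawa decomposition gives
$$\mathbb X_P(F_v)=K_vM(F_v)e_PK_v,\qquad \mathbb X_P(\mathbb A)=KM(\mathbb A)e_PK.\tag{1.5}$$

For $H=G,P,M$, the set $H(\mathbb O)\backslash H(\mathbb A)$ classifies $H$-bundles $\mathcal F_h$ on $X$ with a generic trivialization. If $Y$ is an affine $H$-scheme, the sections of its twist by $\mathcal F_h$ are the points $y\in Y(F)$ with $hy\in Y(\mathbb O)$.

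Functors on sheaves are derived. We use the six operations and the Grothendieck–Lefschetz trace formula on stacks [LO, Su].

## 2. The Vinberg monoid

We recall the standard structure of the Vinberg monoid and prove two lemmas about its idempotents.

### 2.1. Recollections

Let $Z_0$ be the maximal central torus of $G$, and choose a subtorus $S$ with $T=Z_0\times S$. Let $\overline S$ be the affine toric variety of $S$ attached to the dominant chamber. It is a commutative monoid, and the simple roots define a finite map $\overline S\to\mathbf A^r$.

The face of the chamber corresponding to $P$ spans a subtorus $S_P\subset S$, which is central in $M$. It also determines an idempotent $c_P\in\overline S$, and $c_Pc_Q=c_{P\cap Q}$. The orbits of $S$ are the split tori $Sc_P\cong S/S_P$, of dimension $r_P$, and $S(k)$ is transitive on the $k$-points of each. Therefore
$$\Sigma_P:=\{t\in\overline S(k)\mid tc_P=c_P\}=\bigsqcup_{Q\supset P}S_P(k)c_Q,\qquad |S_P(k)c_Q|=(q-1)^{r_Q-r_P}.\tag{2.1}$$

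Let $\tau:V\to\overline S$ be the base change of the Vinberg monoid $\mathrm{Vin}_G\to\mathbf A^r$. It is a homomorphism of affine algebraic monoids. The following facts are the base changes of standard properties of $\mathrm{Vin}_G$; see [Vi], [Ri], [DG, Appendix D] and the summary in [Sc2, §2.1].

- **(V1)** The group of units is $\tau^{-1}(S)=G\times S$, and the torus $C=Z_0\times S$ is central in $V$. The map $t\mapsto(t^{-1},t)$ extends to a homomorphic section $s:\overline S\to V$.
- **(V2)** The map $G\times G\times\overline S\to V$ given by $(g_1,g_2,t)\mapsto g_1s(t)g_2^{-1}$ is smooth. Its open image $V^\circ$ is stable under the units. The stabilizer of $s(c_P)$ in $G\times G$ is $P\times_MP^-$.
- **(V3)** $V^\circ$ is a $C$-torsor over a projective scheme, which is finite over the wonderful compactification of the adjoint group.
- **(V4)** Let $W$ be the irreducible $G$-module of highest weight $\lambda$, and let $1\times S$ act on it by $\lambda$. This action of $G\times S$ extends to $V$.

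By (V2), we identify $\mathbb X_P$ with the fiber of $V^\circ$ over $c_P$, and $e_P$ with $s(c_P)$. Also by (V2), $G\backslash V^\circ/G$ is the classifying stack of a smooth group scheme over $\overline S$.

### 2.2. The idempotent $e_P$

Choose $\gamma:\mathbb G_m\to S_P$ pairing positively with the roots of $U$. It extends to $\mathbf A^1\to\overline S$ with $\gamma(0)=c_P$. Put $\epsilon=s\circ\gamma$, so that $\epsilon(1)=1$ and $\epsilon(0)=e_P$.

Conjugation by $\gamma(a)$ extends to a family of endomorphisms $\theta_a$ of $P$, indexed by $a\in\mathbf A^1$, with $\theta_0$ the projection to $M$. By density of $\mathbb G_m$,
$$p\,\epsilon(a)=\epsilon(a)\,\theta_a(p),\qquad p\in P.\tag{2.2}$$
The complement of $V^\circ$ is closed and stable under the units $\epsilon(a)$, $a\neq0$. Hence
$$we_P\in V^\circ\ \Longrightarrow\ w\in V^\circ.\tag{2.3}$$

Let $\lambda_P$ be the sum of the roots of $U$, and let $W_P$ be the corresponding $V$-module from (V4). The stabilizer of $\lambda_P$ in the Weyl group is the Weyl group of $M$. The highest weight line is $P$-stable and generates $W_P$ under $U^-$. Since $\epsilon(a)$ acts on the weight $\mu$ by $a^{\langle\lambda_P-\mu,\gamma\rangle}$, the element $e_P$ acts as the projector onto that line.

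**Lemma 2.2.1.** *The morphism $U\to\mathrm{End}(W_P)$, $u\mapsto e_Pu$, is finite.*

*Proof.* Let $G(\bar k)$ act on $\mathrm{End}(W_P)\otimes\bar k$ by right multiplication. The stabilizer of the line through $e_P$ contains $P^-$, so it is parabolic. Its Weyl group fixes $\lambda_P$, so it equals $P^-$ and meets $U$ trivially. Our morphism is thus an orbit map with finite stabilizer. Its image is closed, because orbits of a unipotent group on an affine variety are closed (Kostant–Rosenlicht). ∎

**Lemma 2.2.2.** *Let $w\in V(F)$, and suppose $t=\tau(w)$ lies in $\overline S(k)$. Then $we_P=e_P$ if and only if $t\in\Sigma_P$ and $w=s(t)u$ for some $u\in U(F)$. This $u$ is unique.*

*Proof.* If $t\in\Sigma_P$, then $s(t)ue_P=s(tc_P)=e_P$.

Conversely, suppose $we_P=e_P$. Applying $\tau$ gives $t\in\Sigma_P$, so $t=zc_Q$ with $Q\supset P$ and $z\in S_P(k)$. Replacing $w$ by $s(z)^{-1}w$, we may assume $t=c_Q$. By (2.3), $w=g_1e_Qg_2$ with $g_i\in G(F)$.

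The element $e_P=e_Qe_P$ fixes the highest weight vector of $W_Q$. So $we_P=e_P$ forces $e_Qg_2e_Q\ne0$ on $W_Q$. If $g_2\in Q^-\sigma Q$ with $\sigma$ in the Weyl group, this means that $\sigma$ fixes $\lambda_Q$. Hence $g_2\in Q^-(F)U_Q(F)$, and $w=ge_Qu$ with $g\in G(F)$ and $u\in U_Q(F)$.

Now $ge_P=we_P=e_P$, so $g\in U(F)$. Writing $g=u'u''$ with $u'\in U\cap M_Q$ and $u''\in U_Q$, we get $w=e_Qu'u$. Uniqueness holds because the stabilizer of $e_Q$ under right multiplication is $U_Q^-$, which meets $U$ trivially. ∎

## 3. Asymptotics and horocycle integrals

We show that integration over horocycles is triangular with respect to a height function. We then compute the horocycle integrals of $a_P$.

### 3.1. Heights

Fix a $k$-basis of weight vectors of $W_P$. The *height* $\|x\|_v$ of $x\in\mathbb X_P(F_v)$ is the largest absolute value of an entry of its matrix on $W_P\otimes F_v$. It is $K_v$-bi-invariant and takes values in $q^{\mathbb Z}$. It equals $1$ on $\mathbb X_P(\mathfrak o_v)$ and is at most $1$ on $\mathbb X_P(F_v)\cap V(\mathfrak o_v)$. On $\mathbb X_P(\mathbb A)$ we use the height $\|x\|=\prod_v\|x_v\|_v$.

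Since $M$ acts on the highest weight line by scalars,
$$\|me_Pu\|_v=\|me_P\|_v\,\|e_Pu\|_v.$$
A finite morphism is proper on $F_v$-points, and only integral points map to integral points. So by Lemma 2.2.1, the function $u\mapsto\|e_Pu\|_v$ has compact sublevel sets, equals $1$ on $U(\mathfrak o_v)$, and is at least $q_v$ elsewhere. Here $q_v$ is the order of the residue field. It follows that $u\mapsto\|e_Pu\|$ has compact sublevel sets in $U(\mathbb A)$ as well.

We say that a function $\eta$ has *bounded height* if the height is bounded on its support. Translation by a fixed $(g_1,g_2)$ changes heights by a bounded factor. So for such $\eta$ the function $u\mapsto\eta(g_1e_Pug_2)$ has compact support.

**Lemma 3.1.1.** *Let $\eta\ne0$ be a $K_v$-bi-invariant function of bounded height on $\mathbb X_P(F_v)$. There is $m\in M(F_v)$ such that $me_P$ has maximal height in the support of $\eta$, and*
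$$\int_{U(F_v)}\eta(me_Pu)\,du=\eta(me_P)\ne0.$$
*The same holds with $\mathbb A,K$ in place of $F_v,K_v$.*

*Proof.* Heights lie in $q^{\mathbb Z}$, so the maximum is attained. By (1.5) it is attained at some $me_P$. If $u$ is not integral, then $me_Pu$ has larger height and the integrand vanishes. If $u$ is integral, the integrand is $\eta(me_P)$. ∎

### 3.2. The horocycle identity

**Lemma 3.2.1.** *For $f\in C_c^\infty(G(F_v))$ and $g_1,g_2\in G(F_v)$,*
$$\int_{U(F_v)}\mathrm{Asymp}_{P,v}(f)(g_1e_Pug_2)\,du=\int_{U(F_v)}f(g_1ug_2)\,du.$$

*Proof.* By (A1) we may take $g_1=g_2=1$. Put $\eta=\mathrm{Asymp}_{P,v}(f)$. It has bounded height by (A3), so both integrands have compact support.

Choose a principal congruence subgroup $J=(J\cap U)(J\cap P^-)$ under which $f$ is bi-invariant. Put $z=\gamma(\varpi)^{-n}$, where $\varpi$ is a uniformizer. For every $n$, the function $g\mapsto\int_Jf(g\kappa z^{-1})\,d\kappa$ is $J$-bi-invariant. Applying (A1) and (A2) to it gives, for large $n$,
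$$\int_J\eta(e_Pz\kappa z^{-1})\,d\kappa=\int_Jf(z\kappa z^{-1})\,d\kappa.$$
Both $f$ and $\eta$ are right $J$-invariant, and $z(J\cap P^-)z^{-1}\subset J$. Hence $\eta(e_Pu)$ and $f(u)$ have the same integral over $z(J\cap U)z^{-1}$. These subgroups exhaust $U(F_v)$ as $n\to\infty$. ∎

**3.2.2.** Put $a_{P,v}=\mathrm{Asymp}_{P,v}(1_{K_v})$. Lemma 3.2.1 gives
$$\int_{U(F_v)}a_{P,v}(me_Pu)\,du=1_{M(\mathfrak o_v)}(m).$$
In particular $a_{P,v}\ne0$, and the element $m$ provided by Lemma 3.1.1 lies in $M(\mathfrak o_v)$. Thus $a_{P,v}$ is supported in height at most $1$ and equals $1$ on $\mathbb X_P(\mathfrak o_v)$.

The product $a_P=\prod_va_{P,v}$ is therefore a well-defined $K$-bi-invariant function of bounded height. Multiplying the local identities, in which almost all integrands are $1_{U(\mathfrak o_v)}$, we obtain
$$\int_{U(\mathbb A)}a_P(g_1e_Pug_2)\,du=\int_{U(\mathbb A)}1_K(g_1ug_2)\,du,\qquad g_1,g_2\in G(\mathbb A).\tag{3.1}$$

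## 4. The Drinfeld–Lafforgue–Vinberg degeneration

We express $b$ through the $*$-extension of the constant sheaf and show that the trace of this extension is an adelic function.

### 4.1. The stack $\mathcal V$

Let $\mathcal V$ be the open substack of $\mathrm{Maps}(X,G\backslash V/G)$ of maps that land generically in $G\backslash V^\circ/G$ on every geometric fiber. Its points are triples $(\mathcal F_1,\mathcal F_2,\beta)$, where $\beta$ is a section of the twist of $V$ by the $G$-bundles $\mathcal F_1,\mathcal F_2$. Since $V$ is affine, the projection
$$\psi:\mathcal V\to\mathrm{Bun}_G\times\mathrm{Bun}_G$$
is quasi-affine and of finite type. The torus $C$ acts along its fibers by multiplying $\beta$.

Maps from $X$ to $\overline S$ are constant, so we also have $\tau:\mathcal V\to\overline S$. By (V1), the preimage of $S$ is an open substack
$$j:\mathrm{Bun}_G\times S\hookrightarrow\mathcal V,\qquad \psi\circ j=\Delta\circ\mathrm{pr}_1.$$
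Let $\Phi=j_*\overline{\mathbb Q}_\ell$, and let $\phi$ be its trace function on $\mathcal V(k)$. By smooth base change, $\Phi$ is pulled back from $\mathcal V/C$. In particular $\phi$ is $C(k)$-invariant.

### 4.2. A formula for $b$

The first lemma is well known; we include a proof.

**Lemma 4.2.1.** *The morphism $\bar\psi:\mathcal V/C\to\mathrm{Bun}_G\times\mathrm{Bun}_G$ is representable and proper.*

*Proof.* By (V3), $C$ acts freely on the fibers of $\psi$. So $\bar\psi$ is representable by algebraic spaces and of finite type. We check the valuative criterion.

Let $R$ be a discrete valuation ring with fraction field $L$. Take $\mathcal F_1,\mathcal F_2$ on $X_R$ and $\beta$ on $X_L$. Since $C$-torsors over $R$ and $L$ are trivial, we must show that $z\beta$ extends to an $R$-point of $\mathcal V$ for a unique class $z\in C(L)/C(R)$.

Let $O$ be the local ring of $X_R$ at the generic point of the special fiber. It is a discrete valuation ring with the same uniformizer as $R$, so $C(\operatorname{Frac}O)/C(O)=C(L)/C(R)$. By (V3), there is a unique class $z$ for which $z\beta$ extends over $O$ with values in $V^\circ$. This section is defined in codimension one on the normal scheme $X_R$. As $V$ is affine, it extends everywhere. ∎

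**Lemma 4.2.2.** *With $\beta$ running over the $k$-points of the fiber of $\psi$,*
$$(1-q)^r\,b(g_1,g_2)=(-1)^{\dim T}\sum_\beta\phi(\mathcal F_{g_1},\mathcal F_{g_2},\beta).$$

*Proof.* The Frobenius traces on $R\Gamma(\mathbb G_m)$ and $R\Gamma_c(\mathbb G_m)$ are $1-q$ and $q-1$. So the left side is the trace of $\psi_*\Phi=\Delta_*\overline{\mathbb Q}_\ell\otimes R\Gamma(S)$.

Let $\rho:\mathcal V\to\mathcal V/C$ be the quotient map. It is a $C$-torsor and $\Phi$ descends along it. By the Künneth formula, the trace functions of $\rho_*\Phi$ and $\rho_!\Phi$ differ by the factor $(-1)^{\dim C}=(-1)^{\dim T}$. Since $\bar\psi_*=\bar\psi_!$, the same holds for $\psi_*\Phi$ and $\psi_!\Phi$. The trace of $\psi_!\Phi$ is the sum on the right. ∎

### 4.3. Locality

We use two general results.

- Any two versal rings of a predeformation category over a complete local ring $\Lambda$ are power series rings over a common $\Lambda$-algebra [St, Tag 06T5].
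- Let two pointed schemes of finite type over a variety have isomorphic complete local rings over that variety. Then they have a common étale neighborhood over it, with no residue field extension [Ar, Corollary 2.6].

**Lemma 4.3.1.** *Let $y,y'\in\mathcal V(k)$, viewed as maps $X\to G\backslash V/G$. If their restrictions to $\operatorname{Spec}\mathfrak o_v$ are isomorphic for every $v$, then $\phi(y)=\phi(y')$.*

*Proof.* The two points have the same image in $\overline S(k)$. Let $\Lambda$ be the complete local ring of $\overline S$ there. Choose a nonempty finite set $D$ of places outside which $y$ and $y'$ land in $G\backslash V^\circ/G$. Put $\mathfrak o_D=\prod_{v\in D}\mathfrak o_v$ and $F_D=\prod_{v\in D}F_v$.

For an Artin local $\Lambda$-algebra $R$ with residue field $k$, let $\mathrm{Def}_X(R)$ be the groupoid of deformations of $y$ to an $\overline S$-morphism $X_R\to G\backslash V/G$. Define $\mathrm{Def}_D(R)$ likewise, with $\operatorname{Spec}\mathfrak o_D$ in place of $X$.

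We claim that $\mathrm{Def}_X\to\mathrm{Def}_D$ is formally smooth. Let $R'\to R$ be a surjection, and take a deformation on $X_R$ together with a lift over $\mathfrak o_D\otimes R'$. On the affine curve $X-D$, the deformation is a torsor under a smooth group scheme, so it lifts to $R'$. We now have two lifts over $F_D\otimes R'$. Their scheme of isomorphisms is smooth, so their identification over $F_D\otimes R$ lifts. Formal gluing [BL] produces the required deformation on $X_{R'}$.

Choose smooth charts of $\mathcal V$ with $k$-points over $y$ and $y'$ [LM, Théorème 6.3]. By the claim and the hypothesis, both complete local rings are versal for $\mathrm{Def}_D$. After multiplying the charts by affine spaces, these rings are $\Lambda$-isomorphic. The charts then have a common étale neighborhood over $\overline S$, with residue field $k$. Since $j$ is the base change of $S\hookrightarrow\overline S$, smooth base change identifies the two stalks of $\Phi$ compatibly with Frobenius. ∎

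### 4.4. The functions $\phi_P$

A $k$-point of $\mathcal V$ over $(\mathcal F_{g_1},\mathcal F_{g_2})$ and $c_P$ is an element $\beta\in\mathbb X_P(F)$ with $g_1\beta g_2^{-1}\in V(\mathbb O)$. Its restrictions to the $\operatorname{Spec}\mathfrak o_v$ depend only on $Kg_1\beta g_2^{-1}K$. By (1.5), every point of $\mathbb X_P(\mathbb A)\cap V(\mathbb O)$ arises in this way.

By Lemma 4.3.1, there is thus a unique $K$-bi-invariant function $\phi_P$ on $\mathbb X_P(\mathbb A)$, supported in $V(\mathbb O)$, such that
$$\phi(\mathcal F_{g_1},\mathcal F_{g_2},\beta)=\phi_P(g_1\beta g_2^{-1}).\tag{4.1}$$
It has bounded height, and $\phi_G=1_K$.

**Theorem 4.4.1.** *For every standard parabolic $P$, one has $\phi_P=(1-q)^{r-r_P}a_P$.*

We prove this in §5.4. It implies the main theorem as follows.

*Proof of Theorem 1.1.4.* In Lemma 4.2.2, group the terms according to the $S$-orbit of $\tau(\beta)$. The group $C(k)$ preserves $\phi$ and is transitive on the $(q-1)^{r_P}$ rational points of $Sc_P$. Hence
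$$(1-q)^rb(g_1,g_2)=(-1)^{\dim T}\sum_P(q-1)^{r_P}\sum_{x\in\mathbb X_P(F)}\phi_P(g_1xg_2^{-1}),$$
and all the sums are finite. Since $\dim Z(M)=\dim T-r_P$, Theorem 4.4.1 gives (1.2).

In (1.1) choose the $\tilde f_i$ to be left $K$-invariant. Then
$$(\tilde f_1^\vee*\tilde f_2)(g)=\iint\tilde f_1(g_1)\tilde f_2(g_2)\,1_K(g_1gg_2^{-1})\,dg_1\,dg_2$$
is a finite linear combination of translates of $1_K$. By (A1), applying $\mathrm{Asymp}_P$ replaces $1_K(g_1gg_2^{-1})$ by $a_P(g_1xg_2^{-1})$. Summing over $x$ and $P$ and using (1.2), we get (1.3). ∎

## 5. Vanishing of horocycle sums

In §§5.1–5.3 we fix $P\ne G$ and prove (1.4) by counting points in a fiber of a contraction. Theorem 4.4.1 then follows by induction.

### 5.1. The morphism $\pi$

Let $\mathcal Z\subset\mathcal V\times_{\mathrm{Bun}_G}\mathrm{Bun}_M$ be the open substack of triples $(\mathcal F_1,\mathcal F_M,\beta)$ with $H^1(X,\mathfrak u^-_{\mathcal F_M})=0$. Here $\mathcal F_M$ is a reduction of the second bundle, and $\mathfrak u^-=\operatorname{Lie}U^-$.

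Consider a $G$-bundle $\mathcal F_1$, a $P$-bundle $\mathcal F_P$, and a section $\beta$ of the corresponding twist of $V$. By (2.2), $\beta\epsilon(a)$ is a section of the twist by $\mathcal F_1$ and the induced bundle $\theta_{a*}\mathcal F_P$. Let $\mathcal Y$ be the stack of those triples for which
$$\pi(\mathcal F_1,\mathcal F_P,\beta):=(\mathcal F_1,\mathcal F_P/U,\beta e_P)$$
belongs to $\mathcal Z$. By (2.3), $\mathcal Y$ is open in $\mathcal V\times_{\mathrm{Bun}_G}\mathrm{Bun}_P$. The morphism $\pi:\mathcal Y\to\mathcal Z$ is of finite type, because $\psi$ and $\mathrm{Bun}_P\to\mathrm{Bun}_M$ are.

The $P$-module $\mathfrak g/\mathfrak p$ has a filtration whose associated graded is the $M$-module $\mathfrak u^-$. So $H^1(X,(\mathfrak g/\mathfrak p)_{\mathcal F_P})$, the obstruction space of $\mathrm{Bun}_P\to\mathrm{Bun}_G$, vanishes on $\mathcal Y$. Thus $\mathcal Y\to\mathcal V$ is smooth.

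Let $j_{\mathcal Y}:\mathcal Y_G\hookrightarrow\mathcal Y$ be the preimage of $S$. Then $\mathcal Y_G$ is smooth over $k$, and $\Phi|_{\mathcal Y}=j_{\mathcal Y*}\overline{\mathbb Q}_\ell$.

### 5.2. Contraction

**Lemma 5.2.1.** *One has $\pi_!(\Phi|_{\mathcal Y})=0$.*

*Proof.* Put $\mathcal K=j_{\mathcal Y!}\overline{\mathbb Q}_\ell$. By Verdier duality, applied to each component of the smooth stack $\mathcal Y_G$, it suffices to show that $\pi_*\mathcal K=0$. Define
$$h:\mathbf A^1\times\mathcal Y\to\mathcal Y,\qquad h(a;\mathcal F_1,\mathcal F_P,\beta)=(\mathcal F_1,\theta_{a*}\mathcal F_P,\beta\epsilon(a)).$$
Since $\theta_0\theta_a=\theta_0$ and $\epsilon(a)e_P=e_P$, this does land in $\mathcal Y$, and $\pi\circ h=\pi\circ\mathrm{pr}$.

The map $h$ multiplies $\tau(\beta)$ by $\gamma(a)$, and $\gamma(0)=c_P\notin S$. So $h^{-1}(\mathcal Y_G)=\mathbb G_m\times\mathcal Y_G$. Writing $i_0$ for the inclusion of $\{0\}\times\mathcal Y$, we get an exact triangle
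$$h^*\mathcal K\to\mathrm{pr}^*\mathcal K\to i_{0*}\mathcal K.$$
By homotopy invariance, $\mathrm{pr}_*$ turns the second arrow into an isomorphism. Hence $\mathrm{pr}_*h^*\mathcal K=0$.

Restriction to $a=1$ splits the adjunction map $\mathcal K\to h_*h^*\mathcal K$. Therefore $\pi_*\mathcal K$ is a direct summand of $\pi_*h_*h^*\mathcal K=\pi_*\mathrm{pr}_*h^*\mathcal K=0$. ∎

### 5.3. The points of a fiber

**Proposition 5.3.1.** *For $m\in M(\mathbb A)$ and $Q\supset P$, the function $u\mapsto\phi_Q(me_Qu)$ has compact support on $U(\mathbb A)$. Its integrals $I_Q(m)$ satisfy*
$$\sum_{Q\supset P}(q-1)^{r_Q-r_P}I_Q(m)=0.$$

*Proof.* Suppose $me_Qu\in V(\mathbb O)$. Multiplying on the left by $e_P$ gives $me_Pu\in V(\mathbb O)$, which confines $u$ to a compact set by §3.1. Multiplying on the right by $e_P$ gives $me_P\in V(\mathbb O)$. We may therefore assume $me_P\in V(\mathbb O)$, since otherwise every term is zero.

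Choose $m_2\in M(\mathbb A)$ with $H^1(X,\mathfrak u^-_{\mathcal F_{m_2}})=0$. For example, induce a line bundle of very negative degree along $\gamma$. Put $m_1=mm_2$. Then $\zeta=(\mathcal F_{m_1},\mathcal F_{m_2},e_P)$ is a $k$-point of $\mathcal Z$.

A $k$-point of $\pi^{-1}(\zeta)$ consists of a $P$-bundle $\mathcal F_P$, an isomorphism $\mathcal F_P/U\cong\mathcal F_{m_2}$, and a section $\beta$ with $\beta e_P=e_P$. Since $H^1(F,U)$ is trivial, the generic trivialization of $\mathcal F_{m_2}$ lifts to $\mathcal F_P$. The lifts form a $U(F)$-torsor, and changing the lift multiplies $\beta\in V(F)$ on the right. By Lemma 2.2.2, $t=\tau(\beta)$ lies in $\Sigma_P$, and exactly one lift makes $\beta=s(t)$. In particular the point has no nontrivial automorphisms.

The generically trivialized $P$-bundles lifting $\mathcal F_{m_2}$ are the $\mathcal F_{u^{-1}m_2}$ with $u\in U(\mathbb A)/U(\mathbb O)$. Moreover $s(t)$ commutes with $M$. So the $k$-points of the fiber correspond bijectively to the pairs
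$$(t,u)\in\Sigma_P\times U(\mathbb A)/U(\mathbb O)\quad\text{with}\quad m\,s(t)\,u\in V(\mathbb O).$$

Write $t=zc_Q$ with $z\in S_P(k)$. Then $s(t)$ is the product of $(1,z)\in C(k)$ and $z^{-1}e_Q$, where $z^{-1}\in T(k)\subset K$ is central in $M$. So the displayed condition says that $me_Qu\in V(\mathbb O)$. By $C(k)$-invariance and (4.1), the value of $\phi$ at the corresponding point is $\phi_Q(me_Qu)$.

By (2.1), the sum of $\phi$ over $\pi^{-1}(\zeta)(k)$ is therefore $\sum_{Q\supset P}(q-1)^{r_Q-r_P}I_Q(m)$. It vanishes by Lemma 5.2.1 and the trace formula. ∎

### 5.4. Proof of Theorem 4.4.1

We use descending induction on $P$. For $P=G$ both sides are $1_K$.

Let $P\ne G$ and $m\in M(\mathbb A)$. For $Q\supsetneq P$, write $U=U_Q\cdot(U\cap M_Q)$ and integrate over $U_Q(\mathbb A)$ first. The inductive hypothesis and (3.1) for $Q$ give
$$I_Q(m)=(1-q)^{r-r_Q}\int_{U(\mathbb A)}1_K(mu)\,du=(1-q)^{r-r_Q}\,1_{M(\mathbb O)}(m).$$
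On the other hand, the binomial theorem gives
$$\sum_{Q\supset P}(q-1)^{r_Q-r_P}(1-q)^{r-r_Q}=\big((q-1)+(1-q)\big)^{r-r_P}=0.$$
Comparing with Proposition 5.3.1, we find $I_P(m)=(1-q)^{r-r_P}1_{M(\mathbb O)}(m)$.

The function $\eta=\phi_P-(1-q)^{r-r_P}a_P$ is $K$-bi-invariant and has bounded height. By (3.1) for $P$, it satisfies $\int_{U(\mathbb A)}\eta(me_Pu)\,du=0$ for every $m$. Lemma 3.1.1 forces $\eta=0$. ∎
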